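# A Scalar-Operator Benchmark for Dark Matter and the Baryon Asymmetry in the Inert Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Inert Doublet Model (IDM) by one $CP$-violating $D=6$ operator made of scalars only. It generates the baryon asymmetry of the Universe (BAU) in an ordinary one-step electroweak phase transition and leaves the dark matter (DM) candidate intact. Inert scalars oscillate into their antiparticles in the bubble wall, which therefore emits hypercharge. Leptons screen this charge, and the left-handed ones bias the sphalerons. We solve the damped oscillation problem and derive a sum rule for the BAU whose leading term needs no Yukawa coupling and is not suppressed by strong sphalerons. The observed BAU follows for a Wilson coefficient near $1\,{\rm TeV}^{-2}$.

At first order in the electron mass, the electron electric dipole moment (EDM) vanishes through two loops. We estimate the three-loop value as $2\times10^{-30}\,e\,$cm, half the present limit. At equal BAU this is about twenty times smaller than in the existing one-operator benchmark, which exceeds the limit once the asymmetry is normalized to entropy.

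## 1 Introduction and model setup

The Higgs boson discovered in 2012 has so far behaved as the Standard Model (SM) predicts. Yet the SM explains neither DM nor the BAU. The IDM adds a doublet $H_2$ that is odd under an exact $\mathbb Z_2$. It provides a DM particle and can make the electroweak phase transition (EWPhT) strongly first order [1, 2], but it has no new source of $CP$ violation.

Dias Astros, Fabian and Goertz [3] proposed to supply this source with one operator, $\tilde c_2|H_2|^2(W\widetilde W+B\widetilde B)$. Their benchmark needs a two-step EWPhT in which $H_2$ temporarily condenses, uses a quartic coupling $\lambda_3\simeq7.5$, and induces an electron EDM at two loops. In this article we keep the same fields and again add a single operator. Our benchmark has a one-step EWPhT, $\lambda_3\simeq2.8$, and an EDM that starts at three loops.

The potential is

$$
V=\mu_1^2|H_1|^2+\mu_2^2|H_2|^2+\lambda_1|H_1|^4+\lambda_2|H_2|^4+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2+\frac{\lambda_5}{2}\big[(H_1^\dagger H_2)^2+{\rm h.c.}\big],
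\tag{1.1}
$$

with $\langle H_1\rangle=(0,\phi/\sqrt2)^T$ and $H_2=(H^+,(H+iA)/\sqrt2)^T$. In the vacuum $\phi=v=246$ GeV, and $H$ is the DM particle. Direct detection and electroweak precision data favour $\lambda_{345}\equiv\lambda_3+\lambda_4+\lambda_5\simeq0$ and $\lambda_4=\lambda_5<0$, which we adopt. We add

$$
\mathcal L_{\rm CPv}=i\tilde c_5\,|H_1|^2(H_1^\dagger H_2)^2+{\rm h.c.}
\tag{1.2}
$$

with real $\tilde c_5$, and no other $CP$-odd operator. To first order this gives $\lambda_5$ a field-dependent phase,

$$
\lambda_5\to\lambda_5e^{2i\theta},\qquad \theta(\phi)=\frac{\tilde c_5\,\phi^2}{2|\lambda_5|}.
\tag{1.3}
$$

Ref. [3] lists this operator and sets it aside, since it vanishes along the $H_2$ direction. We use it in the $H_1$ direction.

Several of our ingredients are known.

- $CP$ violation confined to inert doublets was introduced in Ref. [4]. The recent Ref. [5] conjectures that it gives no EDM at any order and defers a detailed analysis of baryogenesis. We do not rely on that conjecture.
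- Charge transport ahead of a wall goes back to Ref. [6]. Sources from scalar flavour oscillations were developed in Refs. [7]. Other dark-sector scenarios, with more fields, appear in Refs. [8].
- Hypercharge screening was studied in Refs. [9]. Cline and Kainulainen [10] included unequal mobilities and found that screening enhances a reflected fermion asymmetry by a factor of about two. In our case screening produces the leading effect.
- The conversion of a Higgs asymmetry in a homogeneous plasma is the subject of Ref. [11].

What is new is the source generated by (1.2), its solution with damping, the sum rule that converts it into baryons, and the resulting benchmark.

Section 2 derives the BAU and compares it with the EDM limit. Section 3 discusses DM and Section 4 concludes. The appendices contain the EDM calculation, the solution of the kinetic equations and a UV completion. All numbers follow by hand from the displayed formulae and stated inputs.

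## 2 Baryogenesis at the electroweak scale

The quantity conserved after the EWPhT is the ratio of baryon number to entropy. Its observed value is

$$
Y_B=n_B/s=8.7\times10^{-11},\qquad s=\frac{2\pi^2}{45}\,110.75\,T^3=48.6\,T^3 .
\tag{2.1}
$$

For the weak sphaleron rate in the symmetric phase we use the lattice value $\Gamma_{\rm ws}=8\times10^{-7}\,T^4$ [12].

### The gauge operator as a reference

Eqs. (2.3) and (2.4) of Ref. [3] read

$$
\dot n_B=-\frac{18\,\Gamma}{T^3}\Big(n_B-\frac{8\pi^2}{3g^2}\,\tilde c_2T^2\,\partial_t|H_2|^2\Big).
$$

Let $|H_2|^2$ rise monotonically to $v_c^2/2$, with $0\le\Gamma\le\Gamma_{\rm ws}$. Dropping the washout term and integrating gives, for any wall velocity,

$$
|n_B|\le\frac{24\pi^2}{g^2}\,\frac{\Gamma_{\rm ws}}{T}\,|\tilde c_2|\,v_c^2 .
\tag{2.2}
$$

Eq. (2.1) then requires $|\tilde c_2|\gtrsim950\,{\rm PeV}^{-2}\,(100\,{\rm GeV}/v_c)^2$.

Ref. [3] quotes $25\,{\rm PeV}^{-2}$ for $v_c\simeq100$ GeV. Most of the difference arises because it compares $n_B/n_\gamma$ at the EWPhT with today's value, omitting the dilution by $110.75/3.91\simeq28$. Its two-loop EDM is $1.2\times10^{-30}\,e\,$cm at $25\,{\rm PeV}^{-2}$. For the same spectrum, rescaling gives

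$$
|d_e|\gtrsim4.4\times10^{-29}\,e\,{\rm cm}\;(100\,{\rm GeV}/v_c)^2 .
\tag{2.3}
$$

This is ten times the limit $|d_e|<4.1\times10^{-30}\,e\,$cm [13].

### The flux emitted by the wall

Consider a planar wall with velocity $v_w$, and let $z$ be the distance ahead of it. We take

$$
\phi^2=\phi_b^2\,y(z),\qquad y=\frac1{1+e^{z/\ell}},\qquad \theta=\Delta\theta\,y,\qquad \Delta\theta=\theta(\phi_b).
\tag{2.4}
$$

Matching the largest slope of $\phi^2$ to that of the usual $\tanh(z/L_w)$ profile gives $\ell=27L_w/64$.

The four real components of $H_2$, starting with $H$ and $A$, have the mass matrix

$$
M^2=m_0^2+U\,(1-\hat e\hat e^T),\qquad U=|\lambda_5|\phi^2,\qquad \hat e=(\cos\theta,-\sin\theta,0,0)^T,
\tag{2.5}
$$

where $m_0$ is the thermal mass in the symmetric phase. The light direction $\hat e$ rotates across the wall. Outside, gauge symmetry makes all four states degenerate. The oscillation source is therefore resonant without any tuning of masses.

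Let $n(E)$ be the Bose distribution, and define

$$
\{\chi_H,\ \sigma,\ \sigma_+\}=4\int\frac{d^3p}{(2\pi)^3}\,(-n')\,\{1,\ (v_z)_+,\ (v_z-v_w)_+\},
\tag{2.6}
$$

with $(x)_+=\max(x,0)$. To first order, $\sigma_+=\sigma-v_w\chi_H/2$. Appendix B shows that the wall emits the following flux of $H_2$ number:

$$
J=\sigma\mu_w,\qquad \mu_w=\frac{\sigma_+}{\sigma}\,\frac{v_w\,\Delta\theta}{2\ell}\,\bar K .
\tag{2.7}
$$

Here $\bar K$ is the average, with the weight in $\sigma_+$, of a function $K$ that we obtain as a convergent series. For our parameters $\bar K\approx0.5$, including decoherence by gauge interactions.

### Screening and the baryon asymmetry

Let $\Phi(z)$ be the electrostatic potential of hypercharge $Y$, with $Y_{H_{1,2}}=1/2$. Each multiplet has an electrochemical potential $\mu_i$, a susceptibility $\chi_i$, a diffusion constant $D_i$ and a conductivity $\kappa_i=D_i\chi_i$. A Weyl fermion has $\chi=T^2/6$. The densities and wall-frame currents obey

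$$
n_i=\chi_i(\mu_i-Y_i\Phi),\qquad j_i=-\kappa_i\mu_i'-v_wn_i,\qquad \sum_iY_in_i=0 .
\tag{2.8}
$$

Neutrality holds because the Debye length is much shorter than all diffusion lengths. We set all potentials to zero deep in the bubble. Far ahead the densities vanish, so $\mu_i\to Y_i\Phi_\infty$.

The number of neither doublet is conserved in the bubble. We treat the bubble as a perfect absorber of both, and give them the same $\sigma$ and $\kappa_H$. In the diffusion approximation the outgoing partial current of a doublet is $\sigma\mu+j/2$. At $z=0$ we therefore have

$$
\mu_{H_2}+\frac{j_{H_2}}{2\sigma}=\mu_w,\qquad \mu_{H_1}+\frac{j_{H_1}}{2\sigma}=0 .
\tag{2.9}
$$

**The potential drop.** First switch off the Yukawa interactions. All fermion currents then vanish, as does $j_{H_1}+j_{H_2}$. Hence $\mu_{H_1}+\mu_{H_2}=\mu_w$ at the wall, whatever the rate of $\lambda_5$ scattering. The fermion potentials vanish for $z\le0$, since the non-constant solutions of $j_i=0$ grow towards $-\infty$.

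Both the current and the density of hypercharge vanish. By (2.8), $\sum_iY_i\kappa_i\mu_i$ is then constant for $z>0$. Equating its values at the wall and at infinity gives

$$
\Phi_\infty=\frac{r\,\kappa_H\,\mu_w}{2\Sigma},\qquad
\Sigma=\sum_iY_i^2\kappa_i=\Big(\frac{D_R}{2}+\frac{D_L}{4}+\frac{11D_q}{12}\Big)T^2+\frac{\kappa_H}{2},
\tag{2.10}
$$

with $r=1$. The labels $R$, $L$ and $q$ refer to singlet leptons, doublet leptons and quarks. Restoring the top Yukawa coupling gives $r=0.94$ (Appendix C).

**The screening cloud.** Let $n_L$ and $n_q$ be the total densities of doublet leptons and of quarks. Both numbers are conserved by the fast reactions, so their currents vanish. The sum $\sum\chi_iY_i$ equals $-T^2/2$ for the doublet leptons and $T^2$ for the quarks. Integrating (2.8) yields

$$
v_w\int_0^\infty n_L\,dz=\tfrac12D_LT^2\Phi_\infty,\qquad
v_w\int_0^\infty n_q\,dz=-D_qT^2\Phi_\infty .
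\tag{2.11}
$$

The total lepton column density does not depend on the lepton mean free path being short. To see this, integrate the Boltzmann equation $(v_z-v_w)\partial_z\delta f-Y\Phi'v_zf_0'=-C[\delta f]$ over all $z$. The first term drops out, and what remains is the equation that defines the conductivity.

**The sphaleron bias.** Strong sphalerons relax $\mathcal A_3=\sum(\mu_u+\mu_d-2\mu_Q)$, summed over families. Weak sphalerons respond to

$$
\mu_{\rm ws}=\sum(3\mu_Q+\mu_L)=\frac{3}{T^2}\Big(n_L+\frac{n_q}{2}\Big)-\frac34\mathcal A_3 .
\tag{2.12}
$$

Without screening only the last term is present. This is the familiar strong-sphaleron suppression [14]. With (2.10) and (2.11) we instead find the sum rule

$$
\int_0^\infty\mu_{\rm ws}\,dz=\mu_w\Big(\frac{\Lambda_Y}{v_w}-\Lambda_q\Big),\qquad
\Lambda_Y=\frac{3r\,(D_L-D_q)\,\kappa_H}{4\Sigma},
\tag{2.13}
$$

where $\mu_w\Lambda_q=\frac34\int_0^\infty\mathcal A_3\,dz$ is computed in Appendix C. The first term exists because leptons are more mobile than quarks, and it dominates for slow walls.

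Finally, $\dot n_B=-3\Gamma_{\rm ws}\mu_{\rm ws}/2T$ ahead of the wall. The resulting asymmetry is

$$
\boxed{\;Y_B=-\frac{3\Gamma_{\rm ws}}{4sT}\;\frac{\bar K\,\Delta\theta}{\ell}\;\frac{\sigma_+}{\sigma}\,\Big(\frac{\Lambda_Y}{v_w}-\Lambda_q\Big)\;}
\tag{2.14}
$$

We have neglected washout and the $\tau$ and $b$ Yukawa interactions. Their rates are at most of order $10^{-5}\,T$, so this is justified while $D_L/v_w^2\ll10^5/T$, that is, for $v_w\gtrsim0.1$.

### The benchmark and its EDM

We use the one-step EWPhT of Ref. [2], which has $m_H\simeq63$ GeV, $m_A=m_{H^\pm}=300$ GeV and nucleation temperature $T=117$ GeV. Then $|\lambda_5|=1.4$ and $m_0\simeq0.9\,T$. Microscopic calculations for this point find slow walls, $v_w\approx0.16$–$0.19$ [2, 15].

As representative wall inputs we take $\phi_b=150$ GeV and $\ell=4/T$, corresponding to $L_w\approx10/T$. The diffusion constants are $(D_q,D_L,D_R,D_H)=(6,100,380,20)/T$ [16, 17]. These give

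$$
\sigma=0.094\,T^2,\quad \chi_H=0.42\,T^2,\quad \kappa_H\simeq8\,T,\quad \Sigma\simeq225\,T,\quad \Lambda_Y\simeq\Lambda_q\simeq2.4/T,
$$

and hence

$$
Y_B\simeq-1.5\times10^{-8}\;\frac{\Delta\theta}{\ell T}\;\frac{(1-2.2\,v_w)(1-v_w)}{v_w}.
\tag{2.15}
$$

The observed sign selects $\tilde c_5<0$. At $v_w=0.17$ the required phase is $|\Delta\theta|\simeq0.008$, so the expansion in $\tilde c_5$ is accurate.

Appendix A shows that $d_e$ has no term linear in $m_e$ through two loops. The three-loop term that leads for heavy $A$ is

$$
|d_e|\simeq2.2\times10^{-30}\,e\,{\rm cm}\;\frac{|\tilde c_5|}{{\rm TeV}^{-2}} .
\tag{2.16}
$$

Fixing $Y_B$ to its observed value gives the following comparison.

| Operator | $v_w$ | Size of coefficient | EDM in $10^{-30}\,e\,$cm |
|---|---|---|---|
| Scalar, Eq. (1.2) | 0.10 | $0.42\ {\rm TeV}^{-2}$ | 0.9 |
| Scalar, Eq. (1.2) | 0.17 | $0.96\ {\rm TeV}^{-2}$ | 2.1 |
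| Scalar, Eq. (1.2) | 0.20 | $1.3\ {\rm TeV}^{-2}$ | 2.9 |
| Gauge [3], $v_c=100$ GeV | any | $\gtrsim950\ {\rm PeV}^{-2}$ | $\gtrsim44$ |
| Limit [13] | | | 4.1 |

For this wall the central value satisfies the limit up to $v_w\approx0.23$. The required coefficient scales as $\ell/(\bar K\phi_b^2)$. The sphaleron rate cancels in the ratio of the two benchmarks.

We close the section with the accuracy of these numbers. Eq. (2.14) rests on a relaxation-time treatment of decoherence and on the diffusion approximation. We estimate an uncertainty of a factor of two from $D_H$, $\ell$ and $\bar K$. Eq. (2.16) is not a complete three-loop calculation and is similarly uncertain. The gain over the gauge operator is much larger than these uncertainties, whereas the margin below the experimental limit is comparable to them. Settling that margin requires the full three-loop EDM and a numerical solution of the Boltzmann equations.

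## 3 Dark Matter results

At first order in $\tilde c_5$, the operator only adds the vertices $HAh^k$ with $k\ge1$, given in Eq. (A.1). It changes neither the masses nor the $hHH$ and gauge couplings. The new annihilation channel $HH\to hZ$ is closed for $m_H<108$ GeV. At second order the $hHH$ coupling shifts by a term of order $\lambda_5\theta(v)^2$, which is absorbed into the free parameter $\lambda_{345}$.

The relic abundance and direct-detection rate are therefore those of the renormalizable IDM. The measured abundance is obtained at small $\lambda_{345}$ near the Higgs resonance [1, 2] and near $m_H\simeq71$ GeV [3]. Our results depend only weakly on $m_H$ in this range. They were derived at $\lambda_{345}=0$, so tighter limits on this coupling do not weaken the mechanism.

The benchmark has two characteristic signals. Its EDM lies above the projected ACME III sensitivity of $0.3\times10^{-30}\,e\,$cm quoted in Ref. [3]. In addition, the decay $A\to Hh$, forbidden in the IDM, has a branching ratio of order $4\theta(v)^2\sim10^{-3}$.

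## 4 Conclusions

One scalar $D=6$ operator lets the IDM account for both DM and the BAU. The bubble wall emits inert-doublet number and builds up a hypercharge potential. Because leptons diffuse faster than quarks, the screening cloud carries left-handed fermion number, which sphalerons convert into baryons according to Eq. (2.14).

Compared with the gauge-operator benchmark, no inert condensate is needed, the largest quartic coupling falls from 7.5 to 2.8, and the EDM moves from two loops to three. At equal BAU the estimated EDM is about twenty times smaller, and its central value is below the present limit. The next generation of electron EDM searches should test the scenario.

## A Calculation of the electron EDM

### A.1 Absence through two loops

Work in unitary gauge and rephase $H_2$ to remove $\theta(v)$. The $CP$-odd interactions are then

$$
\mathcal L_{\rm CPv}=-\frac{\tilde c_5}{2}\,(v+h)^2\,(2vh+h^2)\,HA .
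\tag{A.1}
$$

Every EDM diagram contains such a vertex. It therefore has an $h$ line and, by the $\mathbb Z_2$ symmetry, a closed inert loop.

Tadpoles only shift $v$, and a subdiagram joined to the electron by a single boson gives no dipole. At two loops, the inert loop must thus lie on a bosonic line that leaves the electron and returns to it.

That line contains $h$, so it is neutral. The inert loop then consists of $H$ and $A$ only, and the external photon must attach to the electron. This leaves two insertions.

- An $hh$ insertion requires two electron Yukawa couplings.
- An $hZ$ insertion requires one, and is proportional to the $Z$ momentum. The Ward identity turns the $Z$ vertex into a second factor $m_e$, up to contact terms that only rephase the electron mass.

Hence no EDM linear in $m_e$ arises below three loops.

### A.2 Estimate at three loops

Write $H_1^0=\phi e^{i\alpha}/\sqrt2$. The neutral inert fields depend on the phases only through $\beta=\theta-\alpha$. Rotate $\beta$ into their kinetic term. For constant $B_\mu=\partial_\mu\beta$, the Euclidean one-loop action density is

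$$
\frac12\int_p\ln\big[(p^2+B^2+m_H^2)(p^2+B^2+m_A^2)-4(B\cdot p)^2\big].
$$

Its quadratic term is $\frac12f^2B^2$. In $d\to4$ dimensions,

$$
\begin{aligned}
f^2&=\int_p\Big[\frac1{p^2+m_H^2}+\frac1{p^2+m_A^2}-\frac{4p^2/d}{(p^2+m_H^2)(p^2+m_A^2)}\Big]\\
&=\frac1{16\pi^2}\Big[\frac{m_A^2+m_H^2}{2}-\frac{m_A^2m_H^2}{m_A^2-m_H^2}\ln\frac{m_A^2}{m_H^2}\Big].
\end{aligned}
\tag{A.2}
$$

The $CP$-odd part, $-f^2\,\partial\theta\cdot D\alpha$, is the only such term with two derivatives. Given the Goldstone kinetic term $\frac12v^2(D\alpha)^2$, it is removed by the shift $\alpha\to\alpha+\epsilon h/v$, where

$$
\epsilon=\frac{\tilde c_5f^2}{|\lambda_5|}\simeq150\,{\rm GeV}^2\;\tilde c_5 .
\tag{A.3}
$$

The shift produces $CP$-odd Yukawa couplings, $\tilde\kappa_t=-\tilde\kappa_e=\pm\epsilon$ in units of the SM ones. The published two-loop results [18] are

$$
|d_e|\simeq|9.6\,\tilde\kappa_t-5.1\,\tilde\kappa_e|\times10^{-27}\,e\,{\rm cm}.
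$$

The two terms add and give Eq. (2.16). We have not computed the remaining three-loop terms, which power counting puts at relative order $m_t^2/m_A^2$ up to logarithms.

## B Calculation of the emitted flux

### B.1 Kinetic equation and its solution

We use the density-matrix equation for nearly degenerate states [7, 19]. In the plasma frame the one-particle Hamiltonian is

$$
\mathcal H=E+\omega\,(1-\hat e\hat e^T),\qquad \omega=U/2E=\omega_b\,y .
$$

Write $\rho=n(\mathcal H)+\delta\rho$. The force term cancels the spatial gradient of $n(\mathcal H)$. With $u=v_z-v_w$ and $\partial_t=-v_w\partial_z$, we obtain

$$
u\,\partial_z\delta\rho+i[\mathcal H,\delta\rho]=-n'\,\partial_t\mathcal H-\frac\gamma2\,[T^a,[T^a,\delta\rho]] .
\tag{B.1}
$$

The last term describes random isospin rotations by soft $W$ exchange, a form of decoherence emphasized in Ref. [20]. It damps isospin triplets at the rate $\gamma\approx(0.1$–$0.3)\,T$ [21] and leaves singlets alone. We neglect hypercharge exchange, and also hard collisions within the wall, whose rate is of order $10^{-2}\,T$.

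Rotate by $e^{i\theta N}$, where $N$ is the $H_2$ number and commutes with $T^a$. In the $(H,A)$ block choose the Pauli matrices $(\tau_1,\tau_2,\tau_3)=(-\sigma_3,\sigma_1,-\sigma_2)$. Then $N=\tau_3$ and $\mathcal H={\rm const}+\omega\tau_1/2$.

Let $p_j={\rm tr}(\tau_j\delta\rho)$ in this block. Let $p_N$ and $p_I$ be the sum and difference of the neutral and charged number asymmetries, so that $p_3=(p_N+p_I)/2$. Only $p_N$ is an isospin singlet, while $p_1$, $p_2$ and $p_I$ belong to triplets. To first order in $\theta$,

$$
\begin{aligned}
u\,p_1'&=-\gamma p_1+v_wn'\omega',\\
u\,p_2'&=-\tfrac12\omega\,(p_N+p_I)-\gamma p_2-2\theta'\,(u\,p_1-v_wn'\omega),\\
u\,p_N'&=\omega p_2,\qquad u\,p_I'=\omega p_2-\gamma p_I .
\end{aligned}
\tag{B.2}
$$

Here $n'=dn/dE$, and the other primes denote $\partial_z$.

Outgoing particles have $u>0$ and start in equilibrium deep in the bubble. Define

$$
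x=1-y,\qquad a=\frac{\omega_b\ell}{u},\qquad b=\frac{\gamma\ell}{u},
$$

$$
p_1=\frac{v_wn'\omega_b}{u}\,(y-\bar y),\qquad (p_2,p_N,p_I)=-\frac{2n'v_w\Delta\theta}{\ell}\,(P,\mathcal N,I).
$$

Using $\ell\,\partial_z=x(1-x)\partial_x$, the system becomes

$$
\begin{aligned}
x\,\partial_x\bar y&=b-\frac{b\,\bar y}{1-x}, &\qquad x\,\partial_xP&=a\,x\,\bar y-\frac a2(\mathcal N+I)-\frac{bP}{1-x},\\
x\,\partial_x\mathcal N&=aP, & x\,\partial_xI&=aP-\frac{bI}{1-x},
\end{aligned}
\tag{B.3}
$$

with $\bar y=1$ and $P=\mathcal N=I=0$ at $x=0$. We set $K(a,b)=\mathcal N(1)$. The flux $J=\int\frac{d^3p}{(2\pi)^3}\,u_+\,p_N(\infty)$ is then Eq. (2.7).

Expand each function in powers of $x$. The first equation gives $\bar y_0=1$ and $\bar y_k=-b\,(k-1)!/[(1+b)\cdots(k+b)]$. With $S^P_k=\sum_{m<k}P_m$ and $S^I_k=\sum_{m<k}I_m$, the others give

$$
P_k=\frac{a\,\bar y_{k-1}-b\,S^P_k+\dfrac{ab\,S^I_k}{2(k+b)}}{k+b+\dfrac{a^2}{2k}+\dfrac{a^2}{2(k+b)}},\qquad
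I_k=\frac{aP_k-bS^I_k}{k+b},\qquad
K=\sum_{k\ge1}\frac{aP_k}{k}.
\tag{B.4}
$$

The only finite singularity of this solution is at $x=1$. There the non-analytic part of $\mathcal N$ is of order $(1-x)^{1+b}$, up to logarithms. The terms of $K$ thus fall as $k^{-2-b}$, up to logarithms, and the series converges. For $b=0$ it terminates, with $K=a^2/(1+a^2)$.

The sums of the first eight terms are as follows. In each case the eighth term is below $0.01$ in magnitude.

| | $a=2$ | $a=3$ | $a=5$ |
|---|---|---|---|
| $b=0$ | 0.80 | 0.90 | 0.96 |
| $b=1/2$ | 0.56 | 0.66 | 0.69 |
| $b=1$ | 0.44 | 0.55 | 0.58 |
| $b=2$ | 0.32 | 0.44 | 0.50 |

For example, $K(3,1)=1.029-0.352-0.086-0.029-0.011-\dots$

The benchmark has $U_b=|\lambda_5|\phi_b^2=2.3\,T^2$. A typical emitted particle has $E\simeq2.7\,T$ and $u\simeq0.55$, so $a\simeq3$ and $b\simeq0.7$–$2$. Since $K$ varies slowly there, we estimate its average as $\bar K\approx0.5$.

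### B.2 Check by wave mechanics

Eq. (B.1) expands in $U$ and ignores reflection. We check it for $\gamma=0$ and $a\gg1$, where the asymmetry arises in the tail $U\propto e^{-z/\ell}$.

An $H$ wave $e^{ikz}$ leaving the bubble sources $A$ through

$$
A''+(k^2-U)A=U\theta\,e^{ikz}.
$$

Let $\psi$ be the homogeneous solution that decays inside and tends to $e^{-ikz}+Re^{ikz}$ outside. By Green's identity the outgoing $A$ amplitude is $t=(2ik)^{-1}\int\psi\,U\theta\,e^{ikz}dz$. The wave carries the number $q=-2\,{\rm Im}\,t$.

Define $M_j=\int U^j\psi\,e^{ikz}dz$. Using $U\psi=\psi''+k^2\psi$ and integrating by parts gives

$$
M_1=-2ik,\qquad M_2=(\ell^{-2}-2ik/\ell)\,M_1 .
$$

Since $\theta=\Delta\theta\,U/U_b$, it follows that $q=-4k\,\Delta\theta/(U_b\ell)$.

By unitarity, the wave that leaves as $A$ carries $-q$. The occupation numbers of the two waves differ by $v_wn'\Delta k$. Semiclassically, $\Delta k=2k$ if $A$ was reflected and $\Delta k=k-\sqrt{k^2-U_b}$ if it was transmitted. To first order in $v_w$,

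$$
J=\frac{v_w\Delta\theta}{\pi^2U_b\ell}\int_0^\infty dk\;k^2\,\Delta k\;n\Big(\sqrt{k^2+m_0^2}\Big).
\tag{B.5}
$$

Now $\sigma=\pi^{-2}\int k\,n\,dk$. For $\Delta k\to U_b/2k$, Eq. (B.5) therefore reproduces Eq. (2.7) with $\bar K=1$, including its sign. The unexpanded $\Delta k$ is larger for all $k>\sqrt{U_b}/2$, so in this limit reflection increases the flux for most thermal momenta.

## C Top Yukawa and strong sphaleron corrections

We compute $r$ and $\Lambda_q$ for $v_w\to0$, where $\Phi$ drops out of the equations near the wall. The three fast reactions proceed at net rates $G_m\mathcal A_m$, with

$$
\mathcal A_1=\mu_{H_2}-\mu_{H_1},\qquad \mathcal A_2=\mu_{H_1}+\mu_{Q_3}-\mu_t,
$$

and $\mathcal A_3$ as in Section 2.

Write $\mathcal A_m=\sum_i\nu_{mi}\mu_i$ and $F_m(z)=\int_z^\infty G_m\mathcal A_m\,dz'$. Then $j_i=\sum_m\nu_{mi}F_m$, and

$$
F'=-G\mathcal A,\qquad \mathcal A'=-\mathsf MF,\qquad
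\mathsf M=\frac1{\kappa_H}\begin{pmatrix}2&-1&0\\-1&1&0\\0&0&0\end{pmatrix}+\frac1{D_qT^2}\begin{pmatrix}0&0&0\\0&3&-4\\0&-4&24\end{pmatrix}.
\tag{C.1}
$$

Call the two terms $\mathsf M_H$ and $\mathsf M_q$. The decaying solution has $\mathcal A=ZF$, where $Z$ is the positive solution of $ZGZ=\mathsf M$.

In the bubble only the quark block remains. There $G_2$ is replaced by a conductance $G_2^b$ that includes chirality flips by the top mass. The decaying solution is $\mathcal A^b=-Z_bF$, with $Z_bG^bZ_b=\mathsf M_q$. Quark potentials and currents are continuous, so Eq. (2.9) gives

$$
\Big(Z+Z_b+\frac{\kappa_H}{2\sigma}\,\mathsf M_H\Big)F(0)=(\mu_w,0,0)^T .
\tag{C.2}
$$

In the bubble the quark hypercharge current is $-F_2/2$. The quarks therefore add $\frac12\int_{-\infty}^0F_2\,dz$ to $\sum_iY_i\kappa_i\mu_i$ at the wall. It follows that

$$
\Lambda_q=\frac{3F_3(0)}{4G_3\,\mu_w},\qquad
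r=1-\frac{F_2(0)}{2\sigma\mu_w}+\frac{[\mathsf M_q^{-1}Z_bF(0)]_2}{\kappa_H\,\mu_w},
\tag{C.3}
$$

where the inverse is taken in the quark block.

We set $T=1$ and use the representative values $(G_1,G_2,G_3,G_2^b)=(3,5,0.5,10)\times10^{-3}$. The last three have the size of the standard rates [17, 22]. For $G_1$, the $\lambda_5$ scatterings have $\sum|\mathcal M|^2=18\lambda_5^2$ including symmetry factors, and each transfers two units of number. The massless Boltzmann value is thus $4\cdot18\lambda_5^2/(128\pi^5)=3.6\times10^{-3}$.

One can verify by multiplication that

$$
Z=\begin{pmatrix}8.90&-1.57&-0.76\\-1.57&10.9&-6.84\\-0.76&-6.84&86.8\end{pmatrix},\qquad
Z_b=\begin{pmatrix}0&0&0\\0&6.94&-5.94\\0&-5.94&85.4\end{pmatrix}.
$$

Eq. (C.2) gives $F(0)=(57.7,\,18.0,\,1.59)\times10^{-3}\,\mu_w$. Hence $r=0.94$ and $\Lambda_q=2.4/T$. The reaction rates enter Eq. (2.14) only through these two corrections.

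## D Remarks on UV-complete models

The operator arises at tree level from a heavy $\mathbb Z_2$-odd doublet $H_3$, which gives the field content of Ref. [4]. Take

$$
V\supset M^2|H_3|^2+(H_3^\dagger X+{\rm h.c.}),\qquad X=\lambda_a|H_1|^2H_2+\lambda_b\,(H_2^\dagger H_1)\,H_1 .
$$

Integrating out $H_3$ gives $\mathcal L=X^\dagger X/M^2$, so that $\tilde c_5={\rm Im}(\lambda_a\lambda_b^*)/M^2$. The benchmark corresponds to $M\approx1$ TeV with couplings of order one. The other terms in $X^\dagger X$ conserve $CP$ and shift the quartic couplings by amounts of order $v^2/M^2$. Loops of $H_3$ may add to the EDM at the same order as Eq. (2.16), and we have not computed them.
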